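# Quasi-isometries of plane domains are quasiconformal up to flips

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gehring and Osgood proved that quasiconformal maps are quasi-isometries of the quasihyperbolic metric. We prove the converse for arbitrary plane domains, up to one unavoidable operation: cutting along disjoint short curves and regluing by reflections. The same theorem holds, in bi-Lipschitz form, for all bounded-degree triangulated surfaces of genus zero. We deduce a quasi-isometric classification of plane domains in the hyperbolic metric, and we characterize the domains whose hyperbolic and quasihyperbolic metrics are quasi-isometric.

## 1. Introduction

For a domain Ω ⊊ ℂ, let δ = δ_Ω be the distance to ∂Ω, and let k be the quasihyperbolic metric |dz|/δ. If ℂ∖Ω has at least two points, let h be the hyperbolic metric of curvature −1. A map f is an *L-quasi-isometry* if its image is L-dense and

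d(x,y)/L − L ≤ d(fx,fy) ≤ L d(x,y) + L.

### Previous results

Quasiconformal homeomorphisms are quasi-isometries for k [GO]. For the disc, the Beurling–Ahlfors extension [BA] gives the converse: every quasi-isometry is at bounded distance from a quasiconformal map. Related extension theorems are known for uniformly disconnected sets (MacManus [M]), for boundaries of uniform domains when a homeomorphic extension is given (Vellis [V]), and for separated nets in the Euclidean plane (Dymond–Kaluža [DK]). Pandey [P] classified the exact isometries of k. For h, some quasi-isometry invariants of plane domains are known [CGPR]. I know of no description of quasi-isometries between general plane domains in either metric.

The metrics h and k are comparable exactly when Ĉ∖Ω is uniformly perfect [BP]. They always have the same quasigeodesics [BH]. Herron and Lindquist [HL] showed that (Ω,h) and (Ω,k) are quasi-isometric for a class of domains that includes the finitely connected ones, and that this can fail. Their work left open for which domains it holds.

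### New results

Let 𝔸 = {1/2 < |z| < 2}. Define σ: 𝔸 → 𝔸 by σ(z) = z for |z| ≥ 1 and σ(z) = z̄ for |z| < 1.

**Definition.** A bijection F: X → Y between genus zero surfaces is a *mutation* if there are embeddings c_j: 𝔸 → X and c′_j: 𝔸 → Y, possibly none, with the following properties.

1. In each surface the images (*collars*) are disjoint, and the images of the unit circle (*cores*) form a locally finite family.
2. F∘c_j = c′_j∘σ for all j.
3. F restricts to a homeomorphism between the complements of the cores.

The mutation is *K-bi-Lipschitz* if the c_j, the c′_j and this homeomorphism are locally K-bi-Lipschitz. It is *K-quasiconformal* if they are K-quasiconformal and no core is null-homotopic. Either orientation is allowed on each component. Domains related by a quasiconformal mutation are called *mutants*.

**Theorem A.** *Let Ω, Ω′ ⊊ ℂ be any domains. Every L-quasi-isometry f: (Ω,k) → (Ω′,k) is within distance K of a K-quasiconformal mutation, where K depends only on L. Conversely, every K-quasiconformal mutation is an L(K)-quasi-isometry.*

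*If f is a homeomorphism, no flips are needed. In general they are needed: there are quasi-isometric domains that are not quasiconformally equivalent.*

This follows from a coarse analogue of Whitney's theorem that the embeddings of a 2-connected planar graph differ by flips. An *N-surface* is a surface homeomorphic to a domain in the sphere, triangulated with vertex degrees at most N. It carries the length metric in which every triangle is unit equilateral.

**Theorem B.** *Every L-quasi-isometry between N-surfaces is within distance K of a K-bi-Lipschitz mutation, where K = K(L,N).*

Now let Ω be hyperbolic. By the collar lemma [B], each primitive closed geodesic of length ℓ < 1/2 has a neighbourhood with metric

dt² + ℓ² cosh²t dθ², for |t| < w and θ ∈ ℝ/ℤ, where ℓ cosh w = 1.

Each cusp has a neighbourhood with metric dt² + e^{−2t}dθ², t > 0. We call these neighbourhoods *tubes*. Their closures are disjoint.

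Let g^♭ equal dt² + dθ² on the tubes and h elsewhere. This metric defines a Riemann surface of genus zero, which we realize as a domain Ω^♭ ⊊ ℂ by Koebe's uniformization theorem. Conformally, we have replaced each cylinder of modulus about π/ℓ by one of modulus about 2 log(1/ℓ). Here the modulus of a flat cylinder is its height divided by its circumference.

**Theorem C.** *The space (Ω,h) is quasi-isometric to (Ω^♭,k), with an absolute constant. Consequently:*

- *(Ω,h) and (Ω′,h) are quasi-isometric if and only if Ω^♭ and Ω′^♭ are mutants;*
- *(Ω,h) and (Ω,k) are quasi-isometric if and only if Ω and Ω^♭ are mutants.*

The classification has explicit consequences. The ends of Ω are the components of Ĉ∖Ω, and a quasi-isometry f induces a homeomorphism f_* of end spaces. A *splitting* 𝒫 is a partition of the ends into two nonempty clopen sets. Let M_Ω(𝒫) be the supremum of the moduli of ring domains in Ω that induce 𝒫.

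**Theorem D.** *Let Ω and Ω′ be hyperbolic.*

*(a) For every L-quasi-isometry f: (Ω,k) → (Ω′,h) and every splitting 𝒫,*

1 + M_Ω(𝒫) ≍ log(2 + M_{Ω′}(f_*𝒫)),

*with constants depending only on L.*

*(b) The following are equivalent.*

1. *Some quasi-isometry (Ω,k) → (Ω,h) fixes every end.*
2. *Some quasi-isometry (Ω,k) → (Ω,h) acts on the ends with finite order.*
3. *The lengths of closed hyperbolic geodesics have a positive lower bound.*
4. *The round annuli in Ω with at least two points of Ĉ∖Ω on each side have bounded moduli.*

*(c) There is a domain for which these conditions fail and yet (Ω,k) and (Ω,h) are quasi-isometric.*

To prove Theorem B, we cut both surfaces along corresponding short curves, so that no small set separates a large piece (§3). We then construct a homeomorphism on each piece (§4) and glue (§5). Three ideas are borrowed. Pulling back a graph by a degree one map goes back to Kneser [K]. Lemma 2 uses the redrawing trick of Schaefer and Štefankovič [SS]. Correcting a map by simultaneous local moves also appears in [DK].

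## 2. Two lemmas

In §§2–4, X and Y are N-surfaces, and *bounded* means bounded in terms of L and N only. We embed X and Y piecewise linearly in oriented spheres. Every Jordan curve in either surface has exactly two sides. We write B(C,t) for the closed t-neighbourhood of C.

**Lemma 1.** *Let S and S′ be domains in the sphere. Let Γ be the 1-skeleton of a locally finite decomposition of S into polygons. Let j: Γ → S′ be an embedding that preserves the cyclic order of edges at all vertices, or reverses it at all vertices.*

*For each polygon Δ, the side W_Δ of j(∂Δ) in S′ that corresponds to Δ misses j(Γ). If the closures of the W_Δ are compact and form a locally finite family, then j extends to a homeomorphism S → S′ taking int Δ to W_Δ.*

*Proof.* By the condition on cyclic orders, no edge leaves j(∂Δ) on the side W_Δ. Since Γ is connected, W_Δ misses j(Γ). The W_Δ are therefore distinct components of S′∖j(Γ). If their closures are compact, they are closed discs, and we extend j over each polygon. The extension is continuous, injective and proper. Its image is therefore open and closed. ∎

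**Lemma 2.** *A homeomorphism Φ: X → Y that is an L-quasi-isometry is at bounded distance from a bi-Lipschitz homeomorphism with bounded constant.*

*Proof.* Let G be the image of the 1-skeleton of X, and let H be the 1-skeleton of Y. After a small isotopy they are in general position. Each edge of either graph meets at most m edges of the other, with m bounded. We first bound the number of crossings.

Suppose an edge e of H has at least 2^m crossings. Apply the pigeonhole principle to the parity vectors of initial runs of crossings. This gives a nonempty run of consecutive crossings in which each edge of G occurs an even number of times.

Take a thin disc W around this run. Identify it with the unit disc so that H∩W is the horizontal diameter and G∩W consists of vertical chords. Along each edge of G, pair the first chord with the second, the third with the fourth, and so on.

The arcs of G joining paired chords are disjoint and lie outside W. Since we are in the sphere, their pairs of endpoints do not interlace on ∂W. The same is then true of the mirror images of these pairs in the horizontal diameter. So we may replace each path chord–arc–chord by the straight chord between its endpoints. The graph stays embedded, the number of crossings on e drops, and no new pair of edges crosses.

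Treat the edges of H in turn, until each has fewer than 2^m crossings. No move adds crossings to another edge of H, and each edge of G changes only finitely often. The resulting graph has the same vertices and cyclic orders. Each new edge lies in triangles met by the old one.

Every point of Y is at bounded distance from the graph, so the regions W_Δ have bounded diameter. By Lemma 1, the new embedding extends to a homeomorphism at bounded distance from Φ.

If the two graphs are now disjoint, both surfaces are spheres with boundedly many triangles and the lemma is trivial. Otherwise their union is connected. Subdividing it and its faces gives a common refinement Z of the two triangulations, in which every original triangle is cut into boundedly many triangles.

Give Z its equilateral metric. Map Z to X by dividing the edges of X evenly and using, on each triangle of X, one of finitely many PL homeomorphisms. This map is bi-Lipschitz with bounded constant. Do the same for Y and compose. ∎

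## 3. Cutting along necks

Let f: X → Y be an L-quasi-isometry with quasi-inverse f̄. After bounded changes, both maps send vertices to vertices and edges continuously to edge paths. For a bounded a ≥ 1, both send pairs at distance t to pairs at distance at most at + a. Also, f f̄ and f̄ f move points by at most a. Put

s = 10a, r = 1000a³.

Two elementary facts transport connectedness.

**(T1)** If C ⊂ X is connected, so is B(fC,2a).

**(T2)** If C ⊂ Y is connected, then C* = B(f̄C,2a) is connected and contains f⁻¹(C). Moreover, f(C*) ⊂ B(C,r/2).

Call A ⊂ Y *small* if it is compact, connected and of diameter at most r.

**Proposition 3.** *After boundedly many barycentric subdivisions, X and Y contain families of disjoint simplicial Jordan curves of bounded length, called necks. The closures of the complementary components are called pieces. There are incidence-preserving bijections γ ↔ γ′ of necks and P ↔ Q of pieces such that the following hold.*

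**(N1)** *Each f(γ) ∪ γ′ lies in a set Z of bounded diameter such that, whenever f(x) ∉ Z, the points x and f(x) lie on corresponding sides of γ and γ′.*

**(N2)** *Each piece Q ⊂ Y either has bounded diameter, or has the property that Q∖B(A,25r) lies in one component of Y∖A for every small A.*

Fix a vertex o ∈ Y. Say that A *hides* y if every path from o to y meets A. Let 𝒜₀ = {{o}}, and define recursively

φ_n(y) = sup{d(y,A) : A ∈ 𝒜_n hides y}, with sup ∅ = 0,

𝒜_{n+1} = {A small : φ_n > 10r on A}.

Thus φ₀ = d(o,·).

**Lemma 4.**

1. *Each φ_n is 1-Lipschitz and vanishes at o.*
2. *If z lies on a geodesic from o to y and φ_n(z) > r, then φ_n(y) ≥ φ_n(z) + d(z,y) − r.*
3. *If τ ≥ 2r and U is a component of {φ_n > τ}, then U ∩ {φ_n ≤ τ′} has diameter at most 2τ′ + r.*
4. *Wherever φ_{n+1} > 0, we have φ_n ≥ φ_{n+1} + 9r.*

*Proof.* (1) If A hides y, it hides every point at distance less than d(y,A) from y. It hides o only if o ∈ A.

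(2) Let A ∈ 𝒜_n hide z, with d(z,A) > r. The geodesic meets A at a point p before z. For y′ between z and y,

d(y′,A) ≥ d(y′,p) − r ≥ d(y′,z) + d(z,A) − r > 0.

So A hides y, and the inequality follows.

(3) Call A ∈ 𝒜_n a *witness* for z ∈ U if it hides z and d(z,A) > τ. Among all witnesses for points of U, choose A₀ with d(o,A₀) less than the infimum plus r.

Suppose z ∈ U∩A₀, and let A be a witness for z. Then d(o,z) > d(o,A) + 2r, so d(o,A₀) > d(o,A) + r. This contradicts the choice of A₀. Hence U misses A₀. Since A₀ hides a point of the connected set U, it hides all of U. Therefore U ∩ {φ_n ≤ τ′} ⊂ B(A₀,τ′).

(4) If A ∈ 𝒜_{n+1} hides y, a geodesic from o to y meets A at a point z. By (2), φ_n(y) ≥ 9r + d(y,A). ∎

*Proof of Proposition 3.* A *node of generation n* is a component U of {φ_n > 20r} on which φ_n somewhere exceeds 25r. Let U⁻ be the component of {φ_n > 15r} containing U, and put

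U⁺ = U ∩ {φ_n > 24r}, Z_U = U⁻ ∩ {φ_n ≤ 24r}.

By Lemma 4(3), Z_U has bounded diameter. We construct one neck for each node.

**Level sets in X.** Fix n and put u = φ_n∘f. For τ ≥ 18r, take the union of the closed dual cells of the vertices with u > τ. Add all complementary components that do not contain f̄(o), and call the result E_τ. It is a union of closed dual cells, hence a subsurface, and its complement is connected. We claim that

{u > τ + r} ⊂ int E_τ and E_τ ⊂ {u > τ − 2r}. (1)

The first inclusion holds because u differs by at most 2a between a vertex and any point of its cell. For the second, suppose u(x) ≤ τ − 2r. By Lemma 4(2), φ_n ≤ τ − r on a geodesic C from o to f(x). Then C* connects x to f̄(o) and misses the chosen cells. So x ∉ E_τ.

Put E⁻ = E_{18r} and E⁺ = E_{23r}. By (1), (T1) and (T2):

- f maps each component of E⁺ into one component of {φ_n > 20r};
- f maps each component of E⁻ into one component of {φ_n > 15r};
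- for each node U, the set f⁻¹(U) lies in one component of E⁻ and contains a component of E⁺.

Let E be a component of E⁻. By Lemma 4(3), Σ = E∖int E⁺ has bounded diameter. So the components of E⁻ and E⁺ have compact boundaries. They also have connected complements, so each is bounded by a single Jordan curve. Thus Σ is a sphere with holes, made of boundedly many dual cells.

For each node U with f⁻¹(U) ⊂ E, choose a Jordan curve γ_U in int Σ. We require that it cut off from ∂E exactly those components of E⁺ that f maps into U. Let W_U ⊂ E be the closed side that it cuts off. Choose the curves so that the W_U are disjoint.

There are only finitely many combinatorial possibilities for Σ with its grouping of holes. So the curves can be taken simplicial after boundedly many subdivisions, and they then have bounded length. By construction,

f⁻¹(U⁺) ⊂ int W_U and W_U ⊂ f⁻¹(U⁺ ∪ Z_U). (2)

The same construction in Y, with the identity in place of f, gives curves γ′_U and sides W′_U with

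U⁺ ⊂ int W′_U and W′_U ⊂ U⁺ ∪ Z_U. (3)

Together, (2) and (3) give (N1).

**Nesting.** Let V be a node of generation n+1. By Lemma 4(4), V⁻ ⊂ U⁺ for a unique node U of generation n. Call V a child of U. By (2) and (3), W_V ⊂ int W_U and W′_V ⊂ int W′_U.

So all the necks are disjoint, and they are nested in the same way in X and Y. By Lemma 4(4), each point lies in only finitely many of the chosen sides. The pieces of Y are therefore a root piece, contained in B(o,25r), and the sets

Q_U = W′_U ∖ ⋃{int W′_V : V a child of U}.

The pieces of X are described in the same way.

On Q_U we have φ_n > 15r and φ_{n+1} ≤ 25r. A small set that misses Q_U does not separate it. A small set A that meets Q_U belongs to 𝒜_{n+1}, so it hides no point of Q_U∖B(A,25r). All these points then lie in the component of Y∖A containing o. This proves (N2). ∎

## 4. A homeomorphism on each piece

**Proposition 5.** *For corresponding pieces P and Q, there is a homeomorphism P → Q, at bounded distance from f, that takes each boundary neck γ to γ′.*

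*Proof.* Each boundary neck of P bounds a closed disc in the sphere on the side away from P. Call this disc its *cap*. The union P⁺ of P and its caps is a domain in the sphere containing X.

Let π: P⁺ → P fix P and send the interior of each cap to one point of its boundary. The *size* of a set S ⊂ P⁺ is the diameter of π(S) in X. Closed sets of finite size are compact. Define Q⁺ and π: Q⁺ → Q in the same way.

A path between different caps crosses their necks. Hence d(πx,πx′) ≤ d(x,x′) + C on X and on Y, with C bounded. Together with (N1), this gives

d(πf(x), fπ(x)) ≤ C′ for all x ∈ X, (4)

with C′ bounded. In particular, f(P) and Q are at bounded Hausdorff distance.

If Q has bounded diameter, so does P. They are then compact planar surfaces with equally many boundary curves, and any homeomorphism matching those curves will do. We may therefore assume that diam Q exceeds any given bounded constant. In particular, the second alternative of (N2) holds.

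**Step 1: hulls.** Let A be a small subgraph of the original 1-skeleton of Y. One component of Q⁺∖A contains Q∖B(A,25r). Let Â, the *hull* of A, be the complement of that component in Q⁺. Hulls are monotone in A.

Since π(Â) ⊂ π(B(A,25r)), the hull has bounded size. It is a compact connected polyhedron with connected complement. Its regular neighbourhoods are therefore discs, and it is contractible. Fix a bounded b such that every hull has a disc neighbourhood of size at most b.

Call such a subgraph *tiny* if its diameter is at most s. Call a vertex v of Q *exposed* if every tiny A with v ∈ Â lies in B(v,2s).

We claim that every y ∈ Q is within 25r + s of an exposed vertex. There are finitely many tiny A with y ∈ Â, and the boundary of an original triangle containing y is one of them. Choose one, A₀, whose hull is maximal. The connected set Q meets both Â₀ and its complement, so A₀∩Q contains a vertex v.

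Suppose A is tiny, v ∈ Â and A∩A₀ = ∅. Then A₀ ⊂ Â∖A. The connected set A ∪ (Q⁺∖Â) thus misses A₀, and it contains points of Q far from A₀. Hence Â₀ ⊂ Â∖A, which contradicts maximality. So A meets A₀, and v is exposed. This proves the claim.

Let V be a maximal (3r + 3b)-separated set of exposed vertices. Every point of Q is at bounded distance from V, and V has at least two points.

**Step 2: a continuous map.** For each original triangle Δ of X, the graph A_Δ = f(∂Δ) is tiny. Extend f from the original 1-skeleton to a continuous map g: X → Q⁺ with g(Δ) ⊂ Â_Δ.

For v ∈ V, let S_v be a thin regular neighbourhood of the union of the original triangles meeting B(f̄v,22a²). It is a compact connected surface. Since v is exposed, its interior contains every Δ with v ∈ Â_Δ. The hulls of the other triangles miss the open star of v in the subdivision of Y.

The map f sends every triangle meeting S_v into B(v,r/3). The edges of the original triangles meeting this ball form a small graph, whose hull contains v and g(S_v). Let D_v be an open disc neighbourhood of that hull, of size at most b. The discs D_v are pairwise disjoint, and so are the surfaces S_v.

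Let ε_v be the winding number of g(∂S_v) about v in D_v.

**Step 3: the numbers ε_v are all 1 or all −1.** Fix distinct v, w ∈ V. For a 1-cycle in the sphere that misses v and w, let ω be its winding number about v, with w placed at infinity.

Let z be a 2-chain in X whose boundary misses S_v ∪ S_w. It has constant multiplicities m_v and m_w on these connected sets. Since g⁻¹(v) ⊂ int S_v and g⁻¹(w) ⊂ int S_w,

ω(g∂z) = m_v ε_v − m_w ε_w. (5)

If a loop β in X is sufficiently far away, then ω(gβ) = 0. Indeed, β can be pushed to a nearby edge loop, whose image under f misses a fixed path from v to w in Y.

Choose a compact connected subsurface Σ ⊂ X containing so large a ball that all its boundary curves are this far away. Taking z = Σ in (5) gives ε_v = ε_w.

Let c′ be the boundary of the sum of the oriented original triangles meeting B(v,r). Then ω(c′) = 1. The cycle c = f̄(c′) misses S_v ∪ S_w, because f(c) ⊂ B(c′,a).

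Join each vertex y of c′ to f f̄(y) by an edge path of length at most 2a. This expresses f(c) − c′ as a sum of tiny loops, one for each edge of c′. None of these loops lies in B(v,2s) or B(w,2s). Since v and w are exposed, both lie outside the hull of each loop. So each loop has ω = 0, and ω(gc) = 1.

Enlarge Σ to contain c. Since Σ is planar, its boundary curves generate its first homology. So c differs from a boundary ∂z by a combination of these curves. Now (5) gives 1 = (m_v − m_w)ε_v, and hence ε_v = ±1.

**Step 4: pulling back a graph.** Choose a closed disc B_v about v inside both D_v and the open star of v. A map from the boundary of a compact connected oriented surface to the circle extends over the surface if its total degree is zero. Apply this to S_v with a disc removed, using that D_v∖int B_v is homotopy equivalent to a circle.

By Step 3, we can thus change g inside S_v, keeping its values in D_v, so that

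g: g⁻¹(int B_v) → int B_v

is a homeomorphism. These homeomorphisms all preserve orientation, or all reverse it.

Every vertex of Q is joined to V by an edge path of bounded length inside Q. To obtain one, replace each excursion of a path outside Q by an arc of a neck. So the 1-skeleton of Q has a spanning forest whose trees have bounded diameter, each containing exactly one v ∈ V.

Let θ be a homeomorphism, supported in disjoint thin disc neighbourhoods of these trees in Y, that moves the tree of v into int B_v. Apply θ to the decomposition of Q⁺ into triangles and caps, and let Γ be the resulting 1-skeleton. Its edges lie in Y, have bounded diameter, and are at bounded distance from Q. Each of its vertices has exactly one preimage under g.

We claim that if g(x) lies on an edge e of Γ, then d(f(x),e) is bounded. If x ∈ S_v, then e meets D_v, and the claim follows. Otherwise e meets Â_Δ for a triangle Δ containing x. If e meets A_Δ, the claim again follows. In the remaining case e ⊂ Â_Δ. An endpoint of e lies in some B_v, so v ∈ Â_Δ. Hence A_Δ ⊂ B(v,2s), and the claim follows once more.

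Perturb g slightly, away from the preimages of the vertices, to make it transverse to the edges of Γ. The claim persists. Each g⁻¹(e) is then a compact 1-manifold with exactly two boundary points, so it has exactly one arc component.

These arcs define an embedding j: Γ → X ⊂ P⁺ with d(fj(y),y) bounded. Near the vertices j is the inverse of g, so it preserves all cyclic orders or reverses them all.

By (4), every point of P⁺ is joined to j(Γ) by a path of bounded size. The regions of Lemma 1 therefore have bounded size and are locally finite. That lemma extends j to a homeomorphism Q⁺ → P⁺. Its inverse Φ satisfies

d(πΦ(x), fπ(x)) ≤ C″ for all x ∈ P⁺, (6)

with C″ bounded.

**Step 5: matching the caps.** Choose interior points p_γ and q_γ in corresponding caps, so that all the marked points Φ(p_γ) and q_γ are distinct. By (6), Φ(p_γ) and q_γ are joined by an arc of bounded size. We may assume that the arc avoids the other marked points. Thicken it to a disc with the same properties.

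Each of these discs meets boundedly many others, since a set of bounded diameter meets boundedly many necks. Colour the discs with boundedly many colours, so that discs of one colour are disjoint. One colour at a time, push Φ(p_γ) to q_γ inside its disc. Now Φ(p_γ) = q_γ for all γ, and (6) still holds with a larger bounded constant.

Finally, choose a disc d_γ about p_γ, inside the cap of γ, whose image lies inside the cap of γ′. Precompose Φ with a homeomorphism taking each cap onto d_γ. Postcompose it with one taking each Φ(d_γ) onto the cap of γ′. Both can be supported in thin disjoint neighbourhoods of the caps.

The resulting map matches the caps and satisfies (6). Its restriction to P is the required homeomorphism. ∎

## 5. Proofs of Theorems B and A

**Proof of Theorem B.** Take the homeomorphisms given by Proposition 5. Along each neck, the two boundary maps differ by a homeomorphism of a circle. After an isotopy in a thin collar, this difference is either the identity or a simplicial reflection.

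Cut X along the necks of the second kind, and reglue by those reflections. The resulting surface X′ has a triangulation of bounded degree, after one more subdivision. The natural bijection X → X′ is a bi-Lipschitz mutation with bounded constant, since the necks have disjoint regular neighbourhoods of finitely many combinatorial types. It is also a quasi-isometry with bounded constant, since these collars have definite width and bounded diameter.

The maps on the pieces now fit together to a homeomorphism X′ → Y. The composite X → Y is at bounded distance from f, so this homeomorphism is a quasi-isometry. Apply Lemma 2 to it. ∎

For plane domains we need a standard modulus estimate. Call a ring in Ω *essential* if its core curve is not null-homotopic in Ω.

**Lemma 6.** *Let z ∈ G ⊂ Ω, where G is a domain. Suppose every path in Ω from z to Ω∖G crosses an essential ring of modulus at least m. Then δ_G(z) ≥ e^{−2π/m} δ_Ω(z).*

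*Proof.* Assume δ_G(z) < δ_Ω(z). The segment from z to a nearest point of ∂G crosses such a ring. Every loop going around the ring meets this segment. Being essential, it also leaves the disc of radius δ_Ω(z) about z. The modulus of this family of loops equals the modulus of the ring. So m ≤ 2π/log(δ_Ω(z)/δ_G(z)). ∎

We also use the Gehring–Osgood theorem [GO]: a K-quasiconformal homeomorphism F between proper subdomains of ℂ satisfies

k(Fx,Fy) ≤ C(K) max{k(x,y), k(x,y)^{1/K}}. (7)

**Proof of Theorem A.** Triangulate each Whitney square of Ω by coning from its centre to the vertices on its boundary. This makes (Ω,k) bi-Lipschitz homeomorphic to an N-surface, with absolute constants. Locally bi-Lipschitz homeomorphisms for k are quasiconformal. So Lemma 2 gives the statement about homeomorphisms. Theorem B gives the general statement, once we remove the null-homotopic necks.

Suppose a neck γ bounds a disc in Ω. Along γ, the function δ is comparable to its minimum δ₀, and the Euclidean diameter of γ is O(δ₀). Inside the disc, δ ≥ δ₀. So the disc has bounded k-diameter.

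Each such disc therefore lies in a maximal one, and the maximal discs are disjoint. By Proposition 5, a side of γ is compact exactly when the corresponding side of γ′ is. Before gluing, discard the necks in each maximal disc, including its boundary. Extend the map of the adjacent piece over that disc by any homeomorphism onto the corresponding disc. All remaining necks are essential, and the proof of Theorem B continues unchanged.

*The converse.* Let F be a K-quasiconformal mutation. Let P be the closure of a component of the complement of the cores, and let G be its union with the adjacent collars. The restriction of F to int P extends to a K-quasiconformal embedding G → Ω′. By Lemma 6, δ_G ≍ δ_Ω on P. Likewise, on each core, δ_Ω is comparable to the distance to the boundary of its collar.

Consider a k-geodesic of length at most ε, with ε = ε(K) small. If it misses the cores, its image has diameter at most C(K), by (7) applied in G. If it meets the core of c_j, then (7) applied to c_j⁻¹ shows that it lies in the image of a fixed compact round subannulus of 𝔸. Its image under F then has diameter at most C(K), by (7) applied to c′_j.

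Hence k(Fx,Fy) ≤ C k(x,y) + C. The same holds for F⁻¹, so F is a quasi-isometry.

*Flips are necessary.* Let R = {1 < |z| < 4} and ξ = e^{2πi/3}. For n = 1, 2, 3 and ζ ∈ ∂R, choose a countable set S_n(ζ) ⊂ R on a short radial segment ending at ζ. We require that S_n(ζ) ∪ {ζ} be compact with nth derived set {ζ}, and that the choices commute with conjugation. Put

Ω_± = R ∖ ⋃_{n=1}^{3} (S_n(4ξⁿ) ∪ S_n(ξ^{±n})).

Conjugating inside |z| < 2 is a quasiconformal mutation Ω₊ → Ω₋.

Suppose there were a quasiconformal homeomorphism Ω₊ → Ω₋ of either orientation. Countable closed sets are removable, so it would extend to R, and then to the closure of R. It would preserve the labels n of the six marked boundary points. Its degrees on the two boundary circles would then be opposite. This is impossible, because the two circles are homotopic. ∎

## 6. The hyperbolic metric

Let Θ be the complement of the tubes. The tube about a geodesic of length ℓ is conformally a flat cylinder of circumference 1 and height

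μ(ℓ) = (2/ℓ) arccos ℓ ≥ 2w > 2.

Let g^♯ be the conformal metric on Ω that equals h on Θ and is flat with circumference 1 on each tube. Thus g^♯ and g^♭ are built from the same set Θ by attaching cylinders of heights μ(ℓ) and 2w respectively. The cusps are half-infinite cylinders in both.

**Lemma 7.** *We have k ≍ g^♯ on Ω and k ≍ g^♭ on Ω^♭, with absolute constants.*

*Proof.* Let λ be the hyperbolic density. A universal covering of Ω by the unit disc, centred at z, is injective on the disc of radius ρ = tanh(inj(z)/2). Koebe's theorem and Schwarz's lemma give ρ/2 ≤ λ(z)δ(z) ≤ 2. By the collar lemma, the injectivity radius has an absolute lower bound within distance 1 of Θ. So k ≍ h ≍ g^♯ there.

For a component P of Θ, let P_t be P together with the adjacent flat cylinders of height t. The open surface P₁ embeds conformally in both Ω and Ω^♭, and g^♯ and g^♭ agree under this identification. By Lemma 6, on P_{1/2} each ambient quasihyperbolic metric is comparable to that of the corresponding copy of P₁. By Koebe's theorem, the quasihyperbolic metrics of the two copies agree up to a factor of 4. This proves the lemma on P_{1/2}.

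Every other point of either surface lies on the middle circle of an essential flat cylinder of height 1. Apply Lemma 6 and Koebe's theorem to that cylinder. ∎

**Proof of Theorem C.** On the underlying surface Ω we have h ≤ g^♭. Conversely, consider a path of h-length at most 1. If it meets Θ, then g^♭ ≍ h along it. Otherwise it lies in a tube, and t changes by at most 1 along it. In both cases its endpoints are at bounded g^♭-distance.

So the identity (Ω,h) → (Ω,g^♭) is a quasi-isometry with an absolute constant. Lemma 7 and Theorem A give the rest. ∎

We identify the ends of Ω and Ω^♭. Theorem D(a) follows from Theorem C and the next two lemmas.

**Lemma 8.** *If f: (Ω,k) → (Ω′,k) is an L-quasi-isometry, then 1 + M_Ω(𝒫) ≍ 1 + M_{Ω′}(f_*𝒫), with constants depending only on L.*

*Proof.* Let F be a bi-Lipschitz mutation at bounded distance from f. Take a ring that induces 𝒫 and has large finite modulus m. By Teichmüller's theorem (see [HLM]), it contains a round annulus of modulus m − O(1) that induces 𝒫 and is centred at a point ζ ∉ Ω. After trimming a bounded modulus from each end, we have δ(z) ≍ |z − ζ| on this annulus.

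Replace each boundary circle by a nearby homotopic Jordan curve that misses the cores of F. To find one, take the union of the circle with the cores it meets, and use a boundary component of a thin neighbourhood. The annulus R between the new curves has k-area O(m), and its boundary curves are at k-distance ≳ m.

The set F(R) is a compact planar surface with two boundary curves. So it is an annulus, and it induces f_*𝒫. It too has area O(m), with boundary curves at distance ≳ m. By the length–area inequality, its modulus is ≳ m. Applying the same argument to a quasi-inverse finishes the proof. ∎

**Lemma 9.** *We have 1 + M_{Ω^♭}(𝒫) ≍ log(2 + M_Ω(𝒫)), with absolute constants.*

*Proof.* Distinct tubes induce distinct splittings, since otherwise their central curves would bound an annulus. For the splitting of a cusp, both sides of the formula are infinite.

By Schwarz's lemma, the core curve of a ring of modulus m in Ω has h-length at most π/m. An essential Jordan curve shorter than a certain absolute constant lies in a tube. In a geodesic tube, its length is at least ℓ. Hence M_Ω ≍ 1/ℓ for the splitting of a geodesic tube, and M_Ω = O(1) for splittings not induced by tubes.

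On Ω^♭, define a conformal metric g′ as follows. Keep h on Θ and on the cusps. Give each cylinder of height 2w the hyperbolic tube metric with parameter ℓ′, where μ(ℓ′) = 2w. Then ℓ′ ≥ ℓ and ℓ′ ≍ 1/w.

The density of g′ is continuous. Use the flat height coordinate near a boundary circle of such a tube, increasing towards Θ. The logarithmic derivative of the density jumps there from √(1 − ℓ′²) up to √(1 − ℓ²). So g′ has curvature at most −1 in the distributional sense.

By Ahlfors' lemma [A], the core curve of a ring of modulus m in Ω^♭ has g′-length at most π/m. Near Θ the metric g′ is comparable to h, so the argument for Ω applies again. It gives M_{Ω^♭} ≍ w ≍ log(1/ℓ) for the splitting of a geodesic tube, and M_{Ω^♭} = O(1) for splittings not induced by tubes. ∎

**Proof of Theorem D(b).** Cusps correspond to isolated points of Ĉ∖Ω. By the proof of Lemma 9 and Teichmüller's theorem, conditions (3) and (4) each say that the finite values of M_Ω are bounded.

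If (3) holds, the heights μ(ℓ) and 2w are uniformly comparable. Stretching the finite cylinders linearly gives a bi-Lipschitz map (Ω,g^♯) → (Ω,g^♭) that fixes the ends. This gives (1), and (1) implies (2).

Suppose (3) fails, and let f: (Ω,k) → (Ω,h) be any quasi-isometry. By part (a), whenever M_Ω(𝒫) is finite and large enough, M_Ω(f_*𝒫) is finite and strictly larger. Such a splitting has an infinite orbit under f_*. So (2) fails. ∎

**Proof of Theorem D(c).** Put L_n = 1 for n ≤ 0, and L_{n+1} = exp(L_n) for n ≥ 0. Define x_n > 0 by x₀ = 1 and log(x_{n+1}/x_n) = L_n. Let

Ω = ℂ ∖ ({0} ∪ {x_n : n ∈ ℤ}).

Condition (4) fails, because L_n → ∞.

The pairs of pants

{z : |log(|z|/x_n)| ≤ 1/4, |z − x_n| ≥ x_n/10}

have uniformly bounded diameter in both metrics. Their complement consists of punctured discs about the x_n, and of round annuli R_n between consecutive pairs of pants. All these parts are foliated by circles of bounded length in both metrics. Each punctured disc is uniformly quasi-isometric to a ray.

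On R_n we have δ(z) ≍ |z|, and the Beardon–Pommerenke estimate [BP] gives

1/λ(z) ≍ |z| (1 + min{log(|z|/x_n), log(x_{n+1}/|z|)}).

So R_n has k-width ≍ L_n and h-width ≍ 1 + log L_n ≍ L_{n−1}.

Collapse the circles and the pairs of pants. This shows that each of (Ω,k) and (Ω,h) is quasi-isometric to a line with rays attached at a bi-infinite sequence of points. The gaps between these points are (L_n) for k and (L_{n−1}) for h. The two trees are isometric by a shift. ∎
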